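# Call-by-need with control normalizes by call-by-value reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey and Herbelin proved that typed closures of the classical call-by-need calculus $\overline\lambda_{[lv\tau\star]}$ normalize, for simple and second-order types. Their proof builds a realizability model of terms paired with stores. We show that stores need not enter the model. The ordinary call-by-value interpretation of types suffices, because a terminating closure either never demands a given free variable or reduces to an evaluation context for it. The proof consists of two short untyped lemmas and one induction on typing. It uses no external theorem and also covers open closures.

## 1. Previous results and what is new

The calculus $\overline\lambda_{[lv\tau\star]}$ of Ariola, Downen, Herbelin, Nakata and Saurin [1] is an abstract machine for call-by-need evaluation with control. Miquey and Herbelin [12] proved that its closed, simply typed closures normalize, and extended the argument to second-order predicate logic. Theirs is the simplest proof for this machine that I know of. It also appears in [10, Chapter 6], and its method is reused in [11].

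Two other lines of work are relevant.

- Typed continuation-and-store-passing translations have been given into a dedicated calculus of expandable stores [8, 10]. Obtaining termination this way requires the translation, a simulation, and normalization of the target.
- Strong normalization is known for the nondeterministic $\overline\lambda\mu\tilde\mu$-calculus [4, 14] and for a family of substitution disciplines that includes call-by-need [5]. These theorems concern other reduction systems, so using them requires a simulation of the store machine in addition to their own proofs. A footnote of [12] suggests such a route for the storeless variant of the calculus.

We prove the following, with the definitions of Section 2.

**Theorem.** *If $\Gamma\vdash l$ is derivable, with simple or second-order types, then there is no infinite reduction sequence from the closure $l$.*

The case of empty $\Gamma$ gives the normalization theorem of [12] and its second-order extension.

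**What is new** is the proof, and specifically Lemma 2: to show that a lazy binding terminates, it is enough to substitute *values* for its variable. This removes all reasoning about store extension and update from the model.

| | Proof in [12] | This proof |
|---|---|---|
| Realizers | terms and contexts paired with stores | terms and contexts |
| Sets for each type | six | three |
| Notions on stores | independence, compatibility, extension, join, realization of a typing context | prefixing one binding |
| Union and weakening lemmas for stores | needed | not needed |
| Clauses in the adequacy statement | eight | three |
| Variable rule | follows a forcing and a store update | holds by hypothesis |

The model of [12], which is parametrized by an arbitrary pole, has interest beyond normalization. We bypass it and do not reconstruct it.

**Credit.** The interpretation of types is standard. It is Tait–Girard reducibility [6, 15] with Krivine's orthogonality [9], in the value-based form used for call-by-value in [3, 13]. That a computation waiting for a variable is a context for that variable is a design principle of the calculus [1, 2]. A related view of pure laziness, in which a binding is either skipped or evaluated by value, is due to Hackett and Hutton [7].

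## 2. The calculus

### Syntax and reduction

The syntax is that of [12], with constants $\mathbf k$ and co-constants $\kappa$.

$$
\begin{array}{ll}
\text{strong values} & v ::= \lambda x.t \mid \mathbf k\\
\text{values} & V,W ::= v \mid x\\
\text{terms} & t,u ::= V \mid \mu\alpha.c\\
\text{forcing contexts} & F ::= t\cdot E \mid \kappa\\
\text{catchable contexts} & E ::= F \mid \alpha \mid \tilde\mu[x].\langle x\Vert F\rangle\tau\\
\text{contexts} & e ::= E \mid \tilde\mu x.c\\
\text{stores} & \tau ::= \varepsilon \mid \tau[x:=t] \mid \tau[\alpha:=E]\\
\text{commands} & c ::= \langle t\Vert e\rangle\\
\text{closures} & l ::= c\tau
\end{array}
$$

In a closure, each store entry binds its name in the command and in the later entries. The binder $\tilde\mu[x]$ binds $x$ in the closure that follows it. As in [12], bound names are renamed as needed to avoid clashes and capture. Expressions may have free names. A command used as a closure has the empty store.

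The reduction rules are:

$$
\begin{array}{lrcl}
\text{Beta} & \langle\lambda x.t\Vert u\cdot E\rangle\tau &\to& \langle u\Vert\tilde\mu x.\langle t\Vert E\rangle\rangle\tau\\
\text{Let} & \langle t\Vert\tilde\mu x.c\rangle\tau &\to& c\,\tau[x:=t]\\
\text{Catch} & \langle\mu\alpha.c\Vert E\rangle\tau &\to& c\,\tau[\alpha:=E]\\
\text{Lookup}_\alpha & \langle V\Vert\alpha\rangle\tau[\alpha:=E]\tau' &\to& \langle V\Vert E\rangle\tau[\alpha:=E]\tau'\\
\text{Lookup}_x & \langle x\Vert F\rangle\tau[x:=t]\tau' &\to& \langle t\Vert\tilde\mu[x].\langle x\Vert F\rangle\tau'\rangle\tau\\
\text{Restore} & \langle V\Vert\tilde\mu[x].\langle x\Vert F\rangle\tau'\rangle\tau &\to& \langle V\Vert F\rangle\tau[x:=V]\tau'
\end{array}
$$

They act on whole closures. The remark at the end of Section 4 covers reduction inside subexpressions.

A closure is *normal* if no rule applies. In particular, $\langle x\Vert F\rangle$ and $\langle V\Vert\alpha\rangle$ with the empty store are normal. We write $l{\Downarrow}$, and say that $l$ *terminates*, if there is no infinite reduction from $l$.

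At most one rule applies to any closure, so reduction is deterministic. Hence, **if $l\to l'$, then $l{\Downarrow}$ if and only if $l'{\Downarrow}$**. We use this throughout.

If $b$ is a binding $[x:=t]$ or $[\alpha:=E]$ and $l=c\tau$, put

$$b\triangleright l \;=\; c\,b\,\tau .$$

Thus $b$ becomes the *oldest* entry of the store, and its scope is $l$. One can read $b\triangleright l$ as "let $b$ in $l$".

### Typing

Types are $A,B::=X\mid A\to B\mid\forall X.A$. A typing context $\Gamma$ declares distinct names $x:A$ and $\alpha:\neg A$, where $\neg A$ marks a context expecting $A$.

$$
\frac{(x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{(\alpha:\neg A)\in\Gamma}{\Gamma\vdash \alpha:\neg A}\qquad
\frac{}{\Gamma\vdash \mathbf k:A}\qquad
\frac{}{\Gamma\vdash \kappa:\neg A}
$$

$$
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\to B}\,(\to_r)\qquad
\frac{\Gamma\vdash u:A\quad\Gamma\vdash E:\neg B}{\Gamma\vdash u\cdot E:\neg(A\to B)}\,(\to_l)\qquad
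\frac{\Gamma\vdash t:A\quad\Gamma\vdash e:\neg A}{\Gamma\vdash\langle t\Vert e\rangle}\,(\mathrm{cut})
$$

$$
\frac{\Gamma,\alpha:\neg A\vdash c}{\Gamma\vdash\mu\alpha.c:A}\,(\mu)\qquad
\frac{\Gamma,x:A\vdash c}{\Gamma\vdash\tilde\mu x.c:\neg A}\,(\tilde\mu)\qquad
\frac{\Gamma,x:A\vdash\langle x\Vert F\rangle\tau}{\Gamma\vdash\tilde\mu[x].\langle x\Vert F\rangle\tau:\neg A}\,(\tilde\mu^{[\,]})
$$

$$
\frac{\Gamma\vdash t:A\quad\Gamma,x:A\vdash l}{\Gamma\vdash[x:=t]\triangleright l}\,(\mathrm{bind}_x)\qquad
\frac{\Gamma\vdash E:\neg A\quad\Gamma,\alpha:\neg A\vdash l}{\Gamma\vdash[\alpha:=E]\triangleright l}\,(\mathrm{bind}_\alpha)
$$

$$
\frac{\Gamma\vdash v:A\quad X\notin FV(\Gamma)}{\Gamma\vdash v:\forall X.A}\,(\forall_r)\qquad
\frac{\Gamma\vdash e:\neg A[B/X]}{\Gamma\vdash e:\neg\forall X.A}\,(\forall_l)
$$

Every closure typable in [12] is typable here. The presentations differ in four ways.

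1. In [12], judgments are indexed by syntactic category, and four rules change only the index. We erase the indices.
2. In [12], a signature restricts the types of constants and co-constants. We allow them every type.
3. In [12], a judgment $\Gamma\vdash\tau:\Gamma'$ says that each entry of $\tau$ has its type in $\Gamma'$, under $\Gamma$ and the declarations of the earlier entries. From this and $\Gamma,\Gamma'\vdash c$ one infers $\Gamma\vdash c\tau$. Here that inference is one use of a bind rule per entry, from last to first. Likewise, the premises $\Gamma,x:A\vdash\tau:\Gamma'$ and $\Gamma,x:A,\Gamma'\vdash F:\neg A$ of their rule $(\tilde\mu^{[\,]})$ give ours, by a cut with $x$ followed by the bind rules.
4. The second-order system of [12] also has first-order terms and quantifiers. Erase them, sending $X(a_1,\dots,a_n)$ to $X$ and dropping each first-order quantifier. Erasure commutes with second-order substitution and makes the premise and conclusion of each first-order rule identical. The closure being typed is unchanged.

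## 3. Two lemmas about one binding

This section uses no types.

A *substitution* $\sigma$ replaces finitely many free variables by values and free co-variables by catchable contexts, avoiding capture. We write $\{w/z\}$ for the substitution of a single name. Substitutions preserve every syntactic category and leave store-bound names alone, so they send an instance of a rule to an instance of the same rule:

$$l\to l'\quad\Longrightarrow\quad l\sigma\to l'\sigma. \tag{S}$$

Every rule carries an arbitrary store prefix $\tau$ along unchanged, so

$$l\to l'\quad\Longrightarrow\quad b\triangleright l\to b\triangleright l'. \tag{P}$$

Only the lookup rules inspect the store. Therefore, **if $l$ is normal, then $b\triangleright l$ is normal unless $b$ itself is looked up**. The two exceptions are

$$[\alpha:=E]\triangleright\langle V\Vert\alpha\rangle\tau\;\to\;[\alpha:=E]\triangleright\langle V\Vert E\rangle\tau, \tag{1}$$

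$$[x:=t]\triangleright\langle x\Vert F\rangle\tau\;\to\;\langle t\Vert\tilde\mu[x].\langle x\Vert F\rangle\tau\rangle. \tag{2}$$

When $t$ is a value $V$, step (2) is followed by Restore, which gives

$$[x:=V]\triangleright\langle x\Vert F\rangle\tau\;\to^2\;[x:=V]\triangleright\langle V\Vert F\rangle\tau. \tag{3}$$

**Lemma 1 (storing instead of substituting).** *Let $b=[z:=w]$ have the form $[x:=V]$ or $[\alpha:=E]$. If $l\{w/z\}{\Downarrow}$, then $(b\triangleright l){\Downarrow}$.*

*Proof.* Rename the bound name $z$ so that it is not free in $w$. Let $n$ be the number of steps from $l\{w/z\}$ to its normal form, and $m$ the number of free occurrences of $z$ in $l$. We use lexicographic induction on $(n,m)$. If $b\triangleright l$ is normal, we are done. Otherwise there are two cases.

- If $l\to l'$, then $b\triangleright l\to b\triangleright l'$ by (P), and $l'$ has smaller $n$ by (S).
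- If $l$ is normal, then (1) or (3) gives $b\triangleright l\to^+ b\triangleright l'$, where $l'$ is $l$ with one free occurrence of $z$ replaced by $w$. Then $l'\{w/z\}=l\{w/z\}$, so $l'$ has the same $n$ and smaller $m$.

In both cases the induction hypothesis applies to $l'$. ∎

Let $N$ be the set of all variables $x$ and constants $\mathbf k$. A *candidate* is any set of values that contains $N$. For a candidate $S$, put

$$S^\perp=\{E : \langle V\Vert E\rangle{\Downarrow}\text{ for all }V\in S\},\qquad
S^{\perp\perp}=\{t : \langle t\Vert E\rangle{\Downarrow}\text{ for all }E\in S^\perp\}.$$

These commands are run with the empty store. Clearly $S\subseteq S^{\perp\perp}$, and $S\subseteq T$ implies $S^{\perp\perp}\subseteq T^{\perp\perp}$.

**Lemma 2 (lazy binding).** *Let $S$ be a candidate, and suppose that $l\{V/x\}{\Downarrow}$ for all $V\in S$. Then $([x:=t]\triangleright l){\Downarrow}$ for all $t\in S^{\perp\perp}$.*

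*Proof.* Since $x\in S$, the closure $l$ itself terminates. Let $l_0$ be its normal form. By (P), we have $[x:=u]\triangleright l\to^*[x:=u]\triangleright l_0$ for every term $u$.

If $l_0$ is not of the form $\langle x\Vert F\rangle\tau$, then $[x:=t]\triangleright l_0$ is normal and we are done. Otherwise $E=\tilde\mu[x].l_0$ is a catchable context, and (2) gives

$$[x:=u]\triangleright l\;\to^*\;\langle u\Vert E\rangle\qquad\text{for every term }u,$$

where $E$ does not depend on $u$.

First take $u=V\in S$. The left side terminates by Lemma 1, so the right side terminates. Thus $E\in S^\perp$.

Now take $u=t$. The right side terminates because $t\in S^{\perp\perp}$, so the left side terminates. ∎

## 4. Proof of the theorem

Let $\rho$ map type variables to candidates. Define candidates $[\![A]\!]_\rho$ by

$$
\begin{aligned}
[\![X]\!]_\rho&=\rho(X),\\
[\![A\to B]\!]_\rho&=N\cup\{\lambda x.t : t\{V/x\}\in[\![B]\!]_\rho^{\perp\perp}\text{ for all }V\in[\![A]\!]_\rho\},\\
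[\![\forall X.A]\!]_\rho&=\bigcap_{S\text{ a candidate}}[\![A]\!]_{\rho[X\mapsto S]}.
\end{aligned}
$$

By induction on $A$, the set $[\![A]\!]_\rho$ depends only on the values of $\rho$ on $FV(A)$, and

$$[\![A[B/X]]\!]_\rho=[\![A]\!]_{\rho[X\mapsto[\![B]\!]_\rho]}. \tag{4}$$

We omit $\rho$ when it is fixed. A substitution $\sigma$ *fits* $\Gamma$ if $x\sigma\in[\![A]\!]$ for every $x:A$ in $\Gamma$, and $\alpha\sigma\in[\![A]\!]^\perp$ for every $\alpha:\neg A$ in $\Gamma$.

**Lemma 3 (adequacy).** *For every $\rho$ and every $\sigma$ that fits $\Gamma$:*

- *(a) If $\Gamma\vdash t:A$, then $t\sigma\in[\![A]\!]^{\perp\perp}$. If moreover $t$ is a value, then $t\sigma\in[\![A]\!]$.*
- *(b) If $\Gamma\vdash e:\neg A$, then $\langle u\Vert e\sigma\rangle{\Downarrow}$ for all $u\in[\![A]\!]^{\perp\perp}$.*
- *(c) If $\Gamma\vdash l$, then $l\sigma{\Downarrow}$.*

*Proof.* Since $[\![A]\!]\subseteq[\![A]\!]^{\perp\perp}$, for a value it suffices to prove the second part of (a). For a catchable context $E$, the conclusion of (b) is equivalent to $E\sigma\in[\![A]\!]^\perp$.

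We use induction on the derivation, with bound names chosen fresh for $\sigma$. If a premise types an expression $p$ under $\Gamma,x:A$, then the induction hypothesis applies to $p\sigma\{V/x\}$ for every $V\in[\![A]\!]$, because $\sigma[x\mapsto V]$ fits $\Gamma,x:A$. Likewise, under $\Gamma,\alpha:\neg A$ it applies to $p\sigma\{E/\alpha\}$ for every $E\in[\![A]\!]^\perp$.

**Axioms.** The cases $x$ and $\alpha$ hold because $\sigma$ fits $\Gamma$. We have $\mathbf k\in N\subseteq[\![A]\!]$. We have $\kappa\in[\![A]\!]^\perp$ because every $\langle V\Vert\kappa\rangle$ is normal.

**Rule (cut).** Combine (a) and (b) for the two premises.

**Rule $(\to_r)$.** The induction hypothesis is the defining condition for $\lambda x.t\sigma\in[\![A\to B]\!]$.

**Rule $(\to_l)$.** By induction, $u\sigma\in[\![A]\!]^{\perp\perp}$ and $E\sigma\in[\![B]\!]^\perp$. Let $W\in[\![A\to B]\!]$. If $W\in N$, then $\langle W\Vert u\sigma\cdot E\sigma\rangle$ is normal. Otherwise $W=\lambda x.t$ with $x$ fresh, and Beta and Let give

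$$\langle W\Vert u\sigma\cdot E\sigma\rangle\;\to^2\;[x:=u\sigma]\triangleright\langle t\Vert E\sigma\rangle .$$

For every $V\in[\![A]\!]$ we have $t\{V/x\}\in[\![B]\!]^{\perp\perp}$, so $\langle t\{V/x\}\Vert E\sigma\rangle{\Downarrow}$. By Lemma 2, the right side terminates.

**Rules $(\mathrm{bind}_\alpha)$ and $(\mu)$.** Let $l$ be the closure or command typed under $\Gamma,\alpha:\neg A$. By induction and Lemma 1, $[\alpha:=E']\triangleright l\sigma$ terminates for every $E'\in[\![A]\!]^\perp$. For $(\mathrm{bind}_\alpha)$, take $E'=E\sigma$, which lies in $[\![A]\!]^\perp$ by the other premise. For $(\mu)$, use the step $\langle\mu\alpha.c\sigma\Vert E'\rangle\to[\alpha:=E']\triangleright c\sigma$.

**Rules $(\mathrm{bind}_x)$, $(\tilde\mu)$ and $(\tilde\mu^{[\,]})$.** Let $l$ be the closure or command typed under $\Gamma,x:A$. By induction and Lemma 2, $[x:=u]\triangleright l\sigma$ terminates for every $u\in[\![A]\!]^{\perp\perp}$.

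- For $(\mathrm{bind}_x)$, take $u=t\sigma$, which lies in $[\![A]\!]^{\perp\perp}$ by the other premise.
- For $(\tilde\mu)$, use the step $\langle u\Vert\tilde\mu x.c\sigma\rangle\to[x:=u]\triangleright c\sigma$.
- For $(\tilde\mu^{[\,]})$, use step (2), namely $[x:=u]\triangleright l\sigma\to\langle u\Vert\tilde\mu[x].l\sigma\rangle$.

**Rule $(\forall_r)$.** Since $X\notin FV(\Gamma)$, the substitution $\sigma$ fits $\Gamma$ under every $\rho[X\mapsto S]$. As $v$ is a value, induction gives $v\sigma\in[\![A]\!]_{\rho[X\mapsto S]}$ for every candidate $S$.

**Rule $(\forall_l)$.** By (4), $[\![\forall X.A]\!]\subseteq[\![A[B/X]]\!]$. Hence $[\![\forall X.A]\!]^{\perp\perp}\subseteq[\![A[B/X]]\!]^{\perp\perp}$, and the induction hypothesis applies. ∎

**Proof of the theorem.** Let $\rho$ send every type variable to $N$. The identity substitution fits every $\Gamma$. Indeed, $x\in N\subseteq[\![A]\!]$, and $\alpha\in[\![A]\!]^\perp$ because every $\langle V\Vert\alpha\rangle$ is normal. So $\Gamma\vdash l$ implies $l{\Downarrow}$ by Lemma 3(c). ∎

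### Remark on reduction inside subexpressions

The reduction of [12] is described there as the compatible closure of the six rules. Read literally, compatibility adds no steps. The rules rewrite closures, and the only closures that occur inside other expressions are the bodies $\langle x\Vert F\rangle\tau$ of $\tilde\mu[x]$. These are not redexes, since $\tau$ does not bind $x$.

One could also regard each inner command as a closure with empty store. Only Beta rewrites a command to a command, so this adds only inner Beta steps, written $l\rightsquigarrow l'$. The theorem holds for this reading too.

Let $h(l)$ be the number of machine steps from a terminating closure $l$. We claim that $l\rightsquigarrow l'$ implies $l'{\Downarrow}$ and $h(l')\le h(l)$, by induction on $h(l)$. An inner step does not change which machine rule applies, so if $l$ is normal then so is $l'$. Otherwise the same rule gives $l\to l_1$ and $l'\to l_1'$. The closure $l_1'$ is obtained from $l_1$ by contracting the copies of the Beta redex, each by an inner step or a machine step. The induction hypothesis then gives $l_1'{\Downarrow}$ and $h(l_1')\le h(l_1)$, which proves the claim.

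Each inner step removes one $\lambda$. Hence the pair $(h(l),\text{ number of }\lambda\text{'s in }l)$ decreases lexicographically under both $\to$ and $\rightsquigarrow$, and no mixed reduction sequence is infinite.
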